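# Degenerations of bilinear forms, sesquilinear forms and pencils of quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, the closure of the congruence class of a complex square matrix, of its \*congruence class, and of the congruence class of a complex symmetric matrix pencil. For bilinear forms, the closure order is induced by strict equivalence of pencils. For symmetric pencils there is one further obstruction, a parity condition. For sesquilinear forms the further obstructions are inertia inequalities. The proof is based on the isotropic degenerations of Boos and Cerulli Irelli.

## 1. Introduction

We consider pencils $P=xA+yB$ of complex $n\times n$ matrices of three types.

- **Type S.** $A$ and $B$ are symmetric, and $g\in GL_n(\mathbb C)$ acts by $g^TPg$. These are pencils of quadrics.
- **Type E.** $A$ is symmetric, $B$ is skew-symmetric, and $g$ acts by $g^TPg$. Through $A+B$, these are arbitrary bilinear forms.
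- **Type H.** $A$ and $B$ are Hermitian, and $g$ acts by $\bar g^TPg$. Through $A+iB$, these are arbitrary sesquilinear forms.

We call each of these actions *congruence*. We write $M\to N$ if $N$ lies in the Euclidean closure of the orbit of $M$. The orbits are classically known. The problem is to decide when $M\to N$.

### Previous results

Pokrzywa [Po] solved the analogous problem for unstructured pencils under strict equivalence $P\mapsto gPg'$. Dmytryshyn and Kågström [DK] solved it for pairs of skew-symmetric matrices, and Das and Dmytryshyn [DD] found the covering relations in that case. For the three types above, the best results I know are the following.

- For regular pencils ($\det P\neq0$), the problem reduces to the closure order on nilpotent orbits. This is due to Gerstenhaber and Hesselink [He, CM], Ohta [Oh] and Djoković [Dj].
- For bilinear forms, the order was computed for $n\le3$ in [DFKKS]. See also [KV] for $n=4$, in the language of five-dimensional algebras.
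- For sesquilinear forms, it was computed for $n=2$ in [FKS].
- The generic pencils of bounded rank were found in [DDD1], [DT] and [DDD2], for types S, E and H respectively.

De Terán, Dmytryshyn and Dopico [DDD1] showed that in type S the order is not induced by strict equivalence. They posed its determination as an open problem.

### The result

Let $r=r(P)$ be the rank of $P$ over $\mathbb C(x,y)$. Let $\varepsilon_1(P)\le\dots\le\varepsilon_{n-r}(P)$ be its right minimal indices, which equal its left ones.

For $p=[\mathbf z]\in\mathbb P^1$, choose $\mathbf w\in\mathbb C^2$ independent of $\mathbf z$. In type H, take both vectors real if $p$ is real. The Smith form of $P(\mathbf z+\tau\mathbf w)$ over $\mathbb C[[\tau]]$ has nonzero entries $\tau^{a_i}$, with *exponents*
$$0\le a_1(P,p)\le\dots\le a_r(P,p).$$
The positive exponents are the sizes of the Jordan blocks at $p$. Put
$$\alpha_j(P,p)=a_1(P,p)+\dots+a_j(P,p),\qquad |P|_p=\alpha_r(P,p).$$

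Let $T_k(P,p)$ be the block Hankel matrix whose $(i,j)$ block, for $0\le i,j<k$, is $P(\mathbf z)$ if $i+j=k-1$, is $P(\mathbf w)$ if $i+j=k-2$, and is zero otherwise. Write $i_+$ and $i_-$ for the numbers of positive and negative eigenvalues of a Hermitian matrix.

**Theorem.** *Let $M,N$ be $n\times n$ pencils of the same type. Then $M\to N$ if and only if $r(N)\le r(M)$ and the following conditions hold.*

*(i) $\sum_{i\le j}\varepsilon_i(N)\le\sum_{i\le j}\varepsilon_i(M)$ for all $j\le n-r(M)$.*

*(ii) $\alpha_j(M,p)\le\alpha_j(N,p)$ for all $p\in\mathbb P^1$ and $j\le r(N)$.*

*(iii) In type S only: if $r(M)=r(N)$, then $|M|_p\equiv|N|_p\pmod2$ for all $p$.*

*(iv) In type H only: $i_\pm(T_k(N,p))\le i_\pm(T_k(M,p))$ for all $p\in\mathbb P^1(\mathbb R)$ and $k\ge1$.*

Conditions (i) and (ii) are already necessary for a degeneration under strict equivalence (§2.2). Type E therefore gives the following.

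**Corollary.** *A square matrix $C'$ is a limit of matrices $g^TCg$ with $g$ invertible if and only if $C'+tC'^T$ is a limit of pencils strictly equivalent to $C+tC^T$.*

Section 6 also determines the closures of bundles of symmetric pencils, in which the eigenvalues may vary.

### Method

Boos and Cerulli Irelli [BC, Theorem 3.1] degenerate a self-dual quiver representation with an isotropic subrepresentation $L$ to $L\oplus\nabla L\oplus L^\perp/L$, where $\nabla L$ is the dual of $L$. For quivers of Dynkin type A, they choose the embedding of $L$ so that the result still dominates the target. They then cancel $L\oplus\nabla L$ and use induction.

We carry out this scheme for pencils, that is, for the Kronecker quiver, which has infinite representation type. In place of their generic embeddings, we construct embeddings from a scalar rational function. We can prescribe its zeros, poles and signs, and this lets us control $L^\perp/L$.

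## 2. Preliminaries

### 2.1 Canonical forms

Define an involution $*$ of $\mathbb C[x,y]$ to be the identity in type S, the map $y\mapsto-y$ in type E, and conjugation of coefficients in type H. For a matrix, apply $*$ entrywise and transpose. The pencils of each type are then those with $P^*=P$.

The induced involution $p\mapsto p^*$ of $\mathbb P^1$ fixes all points in type S and the real points in type H. In type E it fixes $p_0=\{y=0\}$ and $p_1=\{x=0\}$. In type E, call an integer $a$ *paired at* $p_\pi$ if $a\not\equiv\pi\pmod 2$. In types S and H, no integer is paired.

For a rectangular matrix $K$, put
$$\operatorname{hyp}K=\begin{pmatrix}0&K^*\\K&0\end{pmatrix}.$$
Let $L_e$ be the $e\times(e+1)$ pencil with $y$ on the diagonal and $-x$ just above it. Put $K_e=\operatorname{hyp}L_e$. Let $R_a(p)$ be an unstructured Jordan block of size $a$ at $p$. Jordan blocks of size zero are empty.

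By [Th, LR], every pencil of our types is congruent to a direct sum of the following blocks, unique up to order and congruence of the summands:

- $K_e$, one for each minimal index $e$;
- $\operatorname{hyp}R_a(p)$, where $p\ne p^*$ or $a$ is paired at $p$;
- a structured single Jordan block $J_a(p)$, where $p=p^*$ and $a$ is not paired at $p$. In type H this block carries a sign $\pm$.

In particular,
$$n=\sum_i(2\varepsilon_i(P)+1)+\sum_p|P|_p.\tag{1}$$
Every paired exponent has even multiplicity. This includes the exponent $0$ at $p_1$, whose multiplicity is the rank of the skew-symmetric matrix $B$.

In type H and at a real point $p$, we can diagonalize $P(\mathbf z+\tau\mathbf w)$ by congruence over $\mathbb C[[\tau]]$, with $\bar\tau=\tau$, so that its nonzero entries are $\pm\tau^{a_i}$. Let $X(P,p)$ be the multiset of these $r$ monomials. It is an invariant, as (3) and (5) below show. Changing $\mathbf z,\mathbf w$ can only negate all the monomials or replace $\tau$ by $-\tau$, in the same way for every $P$. By (3), condition (iv) is independent of these choices.

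The *local data* of a pencil are its exponents and, in type H, the multisets $X(P,p)$. They are defined in the same way for self-adjoint matrices of binary forms. "Near $p$" means after inverting the forms that vanish at neither $p$ nor $p^*$. Congruence near $p$ preserves the local data at $p$.

In types S and H we write $P(t)=P(t,1)$ and use $\tau=t-p$ at finite points. We normalize $J_a(p)$ to have entries $t-p$ for $i+j=a-1$, entries $-1$ for $i+j=a-2$, and zeros elsewhere, where $0\le i,j<a$. Near $p$ it is congruent to the sum of $\langle\tau^a\rangle$ and an invertible matrix. Thus the members $\eta\tau^a$ of $X(P,p)$ with $a>0$ correspond to the summands $\eta J_a(p)$.

### 2.2 Necessity and cancellation

Write $M\succeq N$ if the conditions of the theorem hold, and put $b_+=\max(b,0)$. Define
$$\mu_k(P)=\sum_i(k-\varepsilon_i(P))_+,\qquad \rho_k(P,p)=\sum_i(k-a_i(P,p))_+.$$
The number $\mu_k(P)$ is the dimension of the kernel of $P$ on columns of forms of degree $k-1$.

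The matrix $T_k(P,p)$ represents the pairing on $(\mathbb C[\tau]/\tau^k)^n$ obtained by pairing through $P(\mathbf z+\tau\mathbf w)$ and taking the coefficient of $\tau^{k-1}$. Hence its rank is $\rho_k(P,p)$.

For a nondecreasing sequence $(b_i)$,
$$\sum_i(k-b_i)_+=\max_j\,(kj-b_1-\dots-b_j),$$
and the index $j$ attains the maximum when $k=b_j$. It follows that the rank inequality together with (i) and (ii) is equivalent to
$$\mu_k(M)\le\mu_k(N),\qquad\rho_k(M,p)\ge\rho_k(N,p)\qquad\text{for all }k,p.\tag{2}$$
As in [Po], semicontinuity of rank makes (2) necessary, even under strict equivalence. Condition (iv) is necessary because $i_\pm$ are lower semicontinuous and invariant under congruence.

For (iii), let $P$ be symmetric of rank $r$. Let $D_P$ be a binary form with a zero of order $|P|_p$ at each $p$. Locally,
$$P=U^T\operatorname{diag}(\tau^{a_1},\dots,\tau^{a_r})\,U$$
for an $r\times n$ matrix $U$ of power series. So every principal $r\times r$ minor of $P$ is $D_P$ times the square of a form. The squares of a given degree form a closed set. If $M\to N$ and both have rank $r$, then $N$ has a nonzero principal $r\times r$ minor, and this minor equals both $D_Mf^2$ and $D_Nf'^2$ for some forms $f,f'$. This proves (iii).

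Thus $M\to N$ implies $M\succeq N$. All quantities in (2), (iii) and (iv) are additive, so we also have **cancellation**:
$$M\oplus R\succeq N\oplus R\iff M\succeq N.$$

### 2.3 Known degenerations

If $K$ degenerates to $K'$ under strict equivalence, then $\operatorname{hyp}K\to\operatorname{hyp}K'$, by block diagonal congruences (compare [DK]). Applying this to three of Pokrzywa's degenerations [Po], also listed in [DD, §2], gives:

- **(P1)** $K_a\oplus K_b\to K_{a-1}\oplus K_{b+1}$ for $1\le a\le b$.
- **(P2)** $K_{e+1}\oplus\operatorname{hyp}R_a(p)\to K_e\oplus\operatorname{hyp}R_{a+1}(p)$ for $a,e\ge0$.
- **(P3)** $\operatorname{hyp}\big(\bigoplus_pR_{a_p}(p)\big)\to K_e\oplus K_e$ if the points $p$ are distinct and $\sum a_p=2e+1$.

We also use the closure order on nilpotent orbits. A regular pencil whose only eigenvalue is a fixed point $[\mathbf z]$ can be written as $P(\mathbf z+\tau\mathbf w)=G(\tau-S)$, where $[\mathbf w]$ is another fixed point. Here $G$ is a nondegenerate form and $S$ is nilpotent. The operator $S$ is self-adjoint for $G$ in types S and H, and skew-adjoint in type E. In this language the known theorems are as follows.

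**(N)** *Let $M,N$ be regular of the same size, with no eigenvalues other than $p,p^*$.*

- *Except in type H with $p$ real, $M\to N$ if the Jordan partition of $M$ at $p$ dominates that of $N$.*
- *In type H with $p$ real, $M\to N$ if $i_\pm(G_NS_N^k)\le i_\pm(G_MS_M^k)$ for all $k\ge0$.*

The first statement is [Oh] in type S. Otherwise it is the Gerstenhaber–Hesselink theorem for $GL_m$, $O_m$ or $Sp_m$ [He; CM, §6.2]. The second is Djoković's theorem for indefinite unitary groups [Dj]. The numbers $i_\pm(GS^k)$ count the signs that remain after deleting the first $k$ columns of the signed Young diagram.

## 3. Isotropic degenerations

**Lemma 1.** *Let $Q=Q^*$ be a pencil and let $e\ge0$. Let $c$ be a column of forms of degree $e+1$, and let $\phi=\phi^*$ be a form of degree $2e+1$. Put*
$$\Phi=\begin{pmatrix}\phi&c^*\\c&Q\end{pmatrix}.$$
*There is a pencil $P=P^*$ that is congruent to $\Phi\oplus\operatorname{hyp}I_e$ near every point and satisfies $P\to Q\oplus K_e$.*

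*Proof.* Let $\Lambda=(x^e,x^{e-1}y,\dots,y^e)^T$, so that $L_e\Lambda=0$. Choose matrices $C,\Gamma$ of linear forms with $C\Lambda=c$ and $\Lambda^*\Gamma\Lambda=\phi$. After averaging, we may assume $\Gamma^*=\Gamma$. Put
$$P=\begin{pmatrix}\Gamma&C^*&L_e^*\\C&Q&0\\L_e&0&0\end{pmatrix}.$$
Congruence by $\operatorname{diag}(\delta I,I,\delta^{-1}I)$, with real $\delta\to0$, gives $P\to Q\oplus K_e$.

Where $x$ is invertible, replace the first basis vector by $\Lambda$. Then $L_e$ becomes $(0\ \,L')$ with $L'$ invertible. Clearing entries with $L'$ and $L'^*$ leaves $\Phi\oplus\operatorname{hyp}I_e$. Where $y$ is invertible, replace the $(e+1)$-st basis vector instead. ∎

This limit is the degeneration of [BC]. The last $e$ basis vectors generate an isotropic subrepresentation $L$, with $L\oplus\nabla L=K_e$ and $L^\perp/L=Q$. The matrix $P$ is a variant of the block Kronecker pencils of [DLPV].

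The proof also shows that $K_e$ is congruent to $0\oplus\operatorname{hyp}I_e$ near every point. Hence (P1) changes no local data, and (P2) changes them only at $p$ and $p^*$.

**Lemma 2.** *Let $p=p^*$, and let $a\ge0$ be not paired at $p$. Let $\eta=\pm1$ in type H, and $\eta=1$ otherwise. Then*
$$K_{e+1}\oplus\eta J_a(p)\to K_e\oplus\eta J_{a+2}(p).$$
*The only change in local data is that one exponent $a$ at $p$ becomes $a+2$. In type H, one monomial $\eta\tau^a$ becomes $\eta\tau^{a+2}$.*

*Proof.* Put $Q=\eta J_{a+2}(p)$. Let $v$ span $\ker Q(p)$, and let $\ell$ be a linear form vanishing at $p$. The restriction $Q_0$ of $Q$ to a complement $V_0$ of $v$ is invertible at $p$.

Near $p$, projecting $v$ orthogonally to $V_0$ gives a vector $v_1=v+\ell u$, with $u$ in the span of $V_0$. So $Q\cong\langle\psi\rangle\oplus Q_0$, where $\psi=v_1^*Qv_1$ vanishes to order $a+2$. The linear form $v^*Qv=\psi+\ell^*\ell\,u^*Qu$ vanishes to order at least two, so
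$$v^*Qv=0.$$

Choose a form $w$ of degree $e+1$ with $w(p)\ne0$. Apply Lemma 1 with $c=wQv/\ell$ and $\phi=0$. Then $\Phi=U^*QU$ for $U=(wv/\ell\ \ I)$. Away from $p$, this gives $\Phi\cong0\oplus Q$.

Near $p$, invertible column operations turn the columns of $U$ into $v_1/\ell$, zero, and a basis of $V_0$. Hence
$$\Phi\cong\langle\psi/(\ell^*\ell)\rangle\oplus0\oplus Q_0.$$
The pencil $P$ therefore has corank one and regular part $\eta J_a(p)$. By (1), its minimal index is $e+1$. The local congruences give the claim about local data. ∎

**Lemma 3 (types S and H).** *Let $F=f/g$, where $f,g$ are coprime polynomials in $t$ with $\deg f-\deg g=2e+1>0$. Assume that $g$ has simple roots $q_j$. In type H, assume that $F$ and all $q_j$ are real. Put*
$$Q=\operatorname{diag}\big(-(t-q_j)/\operatorname{Res}_{q_j}F\big).$$
*There is a regular pencil $P\to Q\oplus K_e$ that is congruent to $\langle F\rangle\oplus Q\oplus\operatorname{hyp}I_e$ near every finite point other than the $q_j$.*

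*It has one Jordan block at each root of $f$, of size the multiplicity of that root, and no other blocks. In type H, the sign at a real root is the sign of the first nonzero Taylor coefficient of $F$.*

*Proof.* Apply Lemma 1 with $c=y^{e+1}(1,\dots,1)^T$ and with $\phi$ the homogenized polynomial part of $F$. By partial fractions, $\phi-c^*Q^{-1}c=F$ at $y=1$. This gives the local congruence, and hence the stated Jordan blocks. There are no others because $P$ has size $\deg f$. ∎

**Lemma 4 (types S and H).** *Let $p$ be a finite fixed point and let $b\ge0$. In type H, for each $\eta=\pm1$ there is a continuous family of pencils $P_q$, $q\in\mathbb R$, with $P_p=\eta J_{b+1}(p)$ and*
$$P_q\cong(-\omega\eta)J_b(p)\oplus\eta\,\omega^bJ_1(q)\qquad\text{for }q\ne p,\quad\omega=\operatorname{sign}(q-p).$$
*In type S the same holds with $q\in\mathbb C$ and all signs omitted.*

*Proof.* Take $p=0$. On $\mathbb C[\zeta]/(\zeta^b(\zeta-q))$, with basis $1,\zeta,\dots,\zeta^b$, define
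$$P_q(t)(u,v)=\eta\sum\operatorname{Res}\frac{(t-\zeta)\,u^*(\zeta)\,v(\zeta)}{\zeta^b(\zeta-q)}\,d\zeta,$$
summing over the finite poles. The entries are polynomial in $q$, and $P_0=\eta J_{b+1}(0)$.

For $q\ne0$, the Chinese remainder theorem splits the form into its parts at $0$ and at $q$. These are the standard blocks weighted by $\eta/(\zeta-q)$ and $\eta/q^b$. Modulo squares of units, the weights are $-\omega\eta$ and $\eta\omega^b$ over $\mathbb R$, and they are trivial over $\mathbb C$. ∎

## 4. Local lemmas

Throughout this section, $M\succeq N$, $r=r(M)$ and $h=r(M)-r(N)$.

**Lemma 5 (type E).** *Let $p=p_\pi$.*

*(a) If $h=0$, then $|N|_p-|M|_p$ is even.*

*(b) Suppose that $a_r(M,p)$ is paired. If $h=1$, or if $h=0$ and $|N|_p>|M|_p$, then $\alpha_{r-1}(N,p)>\alpha_{r-1}(M,p)$.*

*Proof.* We omit $p$ from the notation. Paired exponents have even multiplicity. Hence $\alpha_j(P)\equiv\pi j\pmod2$ whenever $j=r(P)$ or $a_j(P)<a_{j+1}(P)$. This proves (a).

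In (b), we have $a_{r-1}(M)=a_r(M)$ and $\alpha_{r-1}(M)\not\equiv\pi(r-1)$. Suppose that $\alpha_{r-1}(N)=\alpha_{r-1}(M)$. The congruence above forces $h=0$ and $a_{r-1}(N)=a_r(N)$. Then
$$2\alpha_{r-1}(N)=\alpha_{r-2}(N)+\alpha_r(N)>\alpha_{r-2}(M)+\alpha_r(M)=2\alpha_{r-1}(M),$$
a contradiction. ∎

For the rest of this section, the type is H and $p$ is real. A *monomial* is an expression $v=\pm\tau^k$ with $k\in\mathbb Z$. It has order $o(v)=k$ and a value $v(\omega)=\pm1$ at each $\omega=\pm1$. Define the integer
$$\lambda(u,v)=\tfrac12\big(o(v)-o(u)+\#\{\omega:u(\omega)=v(\omega)\}\big).$$
It depends only on $v/u$. It is positive exactly when $v=u$ or $o(v)>o(u)$. It is nonnegative exactly when $v=u\tau^{-2}$ or $o(v)\ge o(u)-1$.

For a multiset $Z$ of monomials, put $I_Z(v)=\sum_{u\in Z}\lambda(u,v)_+$. A diagonal entry $\eta\tau^a$ contributes to $T_k$ an antidiagonal matrix of size $(k-a)_+$ with entries $\eta$. Therefore
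$$i_\gamma(T_k(P,p))=I_{X(P,p)}(\gamma\tau^{k-1})\qquad(\gamma=\pm1).\tag{3}$$

Put $X=X(M,p)$, $Y=X(N,p)$ and $D=|M|_p-|N|_p$. Both $I_X$ and $I_Y$ vanish in negative orders. So condition (iv) at $p$ says exactly that $d:=I_X-I_Y\ge0$ on all monomials. Put
$$h_\omega^\gamma=\#\{u\in X:u(\omega)=\gamma\}-\#\{u\in Y:u(\omega)=\gamma\}.$$
Then $h_\omega^++h_\omega^-=h$. Also $h_\omega^\gamma\ge0$, by (iv) with $k=1$ at points close to $p$ on side $\omega$.

The definition of $\lambda$ gives the following three identities:
$$\sum_{u\in X}\lambda(u,v)-\sum_{u\in Y}\lambda(u,v)=\tfrac12\big(h\,o(v)-D+h_-^{v(-1)}+h_+^{v(1)}\big),\tag{4}$$
$$I_Z(v)-I_Z(v\tau^{-2})=\#\{u\in Z:\lambda(u,v)>0\},\tag{5}$$
$$I_Z(v)-I_Z\big(v/(-\omega\tau)\big)=\#\{u\in Z:u(\omega)=v(\omega),\ o(u)\le o(v)\}.\tag{6}$$
For (6), note that division by $-\omega\tau$ reverses the value at $\omega$ and preserves the value at $-\omega$.

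Replacing a member $u$ of $Z$ by $u\tau^2$ lowers $I_Z(v)$ by one if $u$ is counted in (5), and otherwise leaves it unchanged. The same holds for the replacement of $u$ by $-\omega\tau u$, with (6) in place of (5).

**Lemma 6.** *Suppose that $h=0$.*

*(a) If $D=0$, then the sum of the Jordan blocks of $M$ at $p$ degenerates to the corresponding sum for $N$.*

*(b) If $D<0$, then some $u\in X$ can be replaced by $u\tau^2$ while keeping $I_X\ge I_Y$.*

*Proof.* (a) The right side of (4) is zero. Together with $d\ge0$, this gives
$$\sum_{u\in X}(-\lambda(u,v))_+\ge\sum_{u\in Y}(-\lambda(u,v))_+.$$
For the block $\eta J_b(p)$, the nonzero part of $GS^k$ is antidiagonal of size $(b-k)_+$ with entries $\eta$. Thus
$$i_\gamma(GS^k)=\big(-\lambda(\eta\tau^b,-\gamma\tau^{k-1})\big)_+\qquad(b,k\ge0).$$
The hypothesis of (N) follows.

(b) Let $a$ be the largest order in $X$. We need a member $u$ of order $a$ such that $d(u)>0$, and we need $d(v)>0$ whenever $o(v)>a$.

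Suppose that $\lambda(u',v)>0$ for all $u'\in X$. If the same holds for all $u'\in Y$, then $d(v)=-D/2>0$ by (4). Otherwise $d(v)>d(v\tau^{-2})\ge0$ by (5). This covers all $v$ of order greater than $a$. It also covers $v=u$ when only one of $\pm\tau^a$ occurs in $X$.

If both occur, it is enough to show that
$$d(\tau^a)+d(-\tau^a)=\rho_{a+1}(M,p)-\rho_{a+1}(N,p)$$
is positive. If all orders in $Y$ are at most $a$, this number equals $-D$. Otherwise it exceeds $\rho_a(M,p)-\rho_a(N,p)\ge0$. ∎

Now suppose that $h\ge1$, and let $a$ be the largest order in $X$. Call a pair of signs $\sigma=(\sigma_-,\sigma_+)$ *allowed* if $h_\omega^{\sigma_\omega}>0$ for both $\omega$. For any pair $\sigma$, choose $u\in X$ of order $a$ for which the set
$$\Omega=\{\omega:u(\omega)\ne\sigma_\omega\}$$
has the fewest elements. The *weight* of $\sigma$ is $\kappa(\sigma)=a-|\Omega|$.

The weight is odd exactly when $\sigma_-\ne\sigma_+$. Changing one sign changes the weight by at most one.

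**Lemma 7.** *Suppose that $h\ge1$.*

*(a) There is a list of $h$ pairs of total weight at least $D$ in which, for each $\omega$ and $\gamma$, exactly $h_\omega^\gamma$ pairs have $\sigma_\omega=\gamma$.*

*(b) Let $\sigma$ be allowed, with $u$ and $\Omega$ as above. Delete $u$ from $X$. Then, for each $\omega\in\Omega$ in turn, take a member $z$ of largest order among those with $z(\omega)=\sigma_\omega$, and replace it by $-\omega\tau z$.*

*The resulting multiset $X'$ satisfies $I_{X'}\ge I_Y$. Its values at each $\omega=\pm1$ are those of $X$ with one copy of $\sigma_\omega$ removed.*

*Proof.* (a) Suppose that $\lambda(u',v)\ge0$ for all $u'\in X$. Then the left side of (4) is at least $d(v)\ge0$, so
$$D\le h\,o(v)+h_-^{v(-1)}+h_+^{v(1)}.\tag{7}$$

If only one monomial $u$ of order $a$ occurs in $X$, then every list with the prescribed signs has total weight $h(a-2)+h_-^{u(-1)}+h_+^{u(1)}$. Apply (7) with $v=u\tau^{-2}$.

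If both $\pm\tau^a$ occur, put $\theta=(-1)^a$. A pair has weight $a$ if $\sigma_-=\theta\sigma_+$, and weight $a-1$ otherwise. Choose $\gamma$ with $h_+^\gamma\le h_-^{\theta\gamma}$. Then also $h_-^{-\theta\gamma}\le h_+^{-\gamma}$. So the signs can be matched to give $h_+^\gamma+h_-^{-\theta\gamma}$ pairs of weight $a$. Apply (7) with $v=\gamma\tau^{a-1}$.

(b) Identity (6) has the following consequence.

> (†) Suppose that $I_Z\ge I_Y$, and that $Z$ has more members with value $\gamma$ at $\omega$ than $Y$ does. Let $b$ be the largest order of such a member of $Z$. Then $I_Z(v)>I_Y(v)$ whenever $v(\omega)=\gamma$ and $o(v)\ge b$.

We first show that $d(u)\ge1$. If $u(\omega)=\sigma_\omega$ for some $\omega$, this follows from (†). Otherwise $-u\notin X$, by the choice of $u$, and (5) gives $d(u)\ge h$.

For all other $v$ of order at most $a$, we have $\lambda(u,v)_+=0$. For $o(v)>a$, identity (5) gives $d(v)\ge d(v\tau^{-2})+1$. By induction on the order, $d(v)\ge\lambda(u,v)_+$ for every $v$. Hence deleting $u$ preserves the inequality $I_X\ge I_Y$.

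Now let $\omega\in\Omega$. Neither the deletion nor a replacement on the other side changes the number of members with value $\sigma_\omega$ at $\omega$. So $z$ exists, and (†) applies with $\gamma=\sigma_\omega$. Replacing $z$ lowers $I(v)$ by one exactly for the monomials $v$ covered by (†). The inequality is therefore preserved.

The replacement changes one value at $\omega$ from $\sigma_\omega$ to $-\sigma_\omega$. This proves the last assertion. ∎

## 5. Proof of sufficiency

Assume $M\succeq N$. Put $r=r(M)$, $s=n-r$, $h=r-r(N)$ and
$$\Delta=\sum_{i\le s}\big(\varepsilon_i(M)-\varepsilon_i(N)\big)\ge0.$$
We prove $M\to N$ by lexicographic induction on $\big(n,\,h,\,\sum_i\varepsilon_i(M)\big)$. The case $n=0$ is trivial. Since $\to$ is transitive, it is enough to find $M'$ with $M\to M'\succeq N$ and a smaller triple.

### 5.1 The case $\Delta>0$

Let $j$ be the first index with $\varepsilon_j(M)=\varepsilon_s(M)$. The inequality in (i) is strict at every index $i$ with $j\le i\le s$. Indeed, equality at $i$, together with (i) at $i-1$, would give $\varepsilon_i(N)\ge\varepsilon_i(M)=\varepsilon_s(M)$. This would force $\Delta\le0$.

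So lowering $\varepsilon_j(M)$ by one preserves (i). We do this by (P2) or Lemma 2, at a point $p$ chosen to preserve the other conditions.

If $h\ge1$, choose a point $p$ that is not an eigenvalue of $M$, with $p\ne p^*$ in types E and H. Apply Lemma 2 in type S, and (P2) otherwise, with $a=0$. Only $a_r$ changes, at $p$ and $p^*$. Since $r(N)<r$, all conditions persist.

If $h=0$, then (1) gives $\sum_p(|N|_p-|M|_p)=2\Delta$. Choose $p$ with $|N|_p>|M|_p$, and put $a=a_r(M,p)$.

- If $p\ne p^*$, use (P2). It raises only $\alpha_r$, by one, at $p$ and $p^*$.
- In type S, or in type E with $p=p^*$ and $a$ not paired, use Lemma 2. It raises only $\alpha_r$, by two. The gap $|N|_p-|M|_p$ is even, by (iii) or Lemma 5(a), and it remains even.
- In type E with $p=p^*$ and $a$ paired, use (P2). It raises $\alpha_{r-1}$ by one and $\alpha_r$ by two. Lemma 5 shows that (ii) persists.
- In type H with $p$ real, apply Lemma 2 to the monomial given by Lemma 6(b). Condition (iv) persists, and it implies (ii) at $p$.

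In each case $M\to M'\succeq N$, and the sum of the minimal indices has decreased.

### 5.2 The case $\Delta=0$ and $s\ge1$

By (i), the partition formed by $\varepsilon_1(N),\dots,\varepsilon_s(N)$ dominates the partition formed by the minimal indices of $M$. Repeated use of (P1) therefore gives $M\to M'$, where $M'$ has minimal indices $\varepsilon_1(N),\dots,\varepsilon_s(N)$ and the same local data as $M$.

Thus $M'\succeq N$. Cancel the $s$ common singular blocks and use induction on $n$.

### 5.3 The case of regular $M$

Now let $s=0$. If $h=0$, then (1) and (ii) give $|M|_p=|N|_p$ for every $p$. Condition (ii) is then dominance of the Jordan partitions. Apply (N) and Lemma 6(a) to each set $\{p,p^*\}$.

It remains to treat $h\ge1$. We will find $M'$ of smaller rank with $M\to M'\succeq N$. Put
$$a_p=a_n(M,p),\qquad m=\sum_pa_p,\qquad\varepsilon=\varepsilon_1(N).$$
Condition (ii) gives
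$$|M|_p-|N|_p\le\sum_{i>n-h}a_i(M,p)\le h\,a_p.\tag{8}$$
Together with (1), this yields
$$h(2\varepsilon+1)\le\sum_{i=1}^h(2\varepsilon_i(N)+1)=\sum_p(|M|_p-|N|_p)\le hm.\tag{9}$$
In types S and H, make a real linear change of $(x,y)$ so that $\infty$ is not an eigenvalue of $M$ or $N$.

#### Type S

By (9), we can choose integers $b_p\ge0$, supported on finite points, with sum $m-2\varepsilon-1$. If $h=1$, take specifically
$$b_p=\alpha_{n-1}(N,p)-\alpha_{n-1}(M,p),$$
which has this sum by (1).

Write $M\cong P\oplus M^\circ$, where $P$ consists of one largest Jordan block at each eigenvalue. Take any $m-2\varepsilon-1$ distinct finite points $q_j$ that are not eigenvalues of $M$. Lemma 3, with $f=\prod_p(t-p)^{a_p}$ and $g=\prod_j(t-q_j)$, gives
$$M\to M^\circ\oplus K_\varepsilon\oplus\bigoplus_jJ_1(q_j).$$

For each $p$, let $b_p$ of the points $q_j$ tend to $p$, one after another. Use Lemma 4 to merge each with the largest remaining block at $p$, which may be empty. All these limits stay in the orbit closure of $M$.

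We obtain a pencil $M'$ with the single minimal index $\varepsilon$, whose exponents at $p$ are
$$a_1(M,p),\ \dots,\ a_{n-2}(M,p),\ a_{n-1}(M,p)+b_p.$$
Conditions (i) and (ii) hold for $M'$ and $N$. If $h=1$, then $|M'|_p=|N|_p$ for all $p$, so (iii) holds. If $h>1$, condition (iii) is vacuous.

#### Type E

Let $\Sigma$ be the set of fixed points $p$ at which $a_p$ is paired. Choose linear forms $\ell_p$ vanishing at $p$, with $\ell_{p_0}=y$, $\ell_{p_1}=x$, and $\ell_{p^*}=\ell_p^*$ at the other points. Put
$$F=\prod_p\ell_p^{a_p}\Big/\prod_{p\in\Sigma}\ell_p.$$
The order of $F$ is even at $p_0$ and odd at $p_1$. Hence $F^*=F$, and the degree $m-|\Sigma|$ of $F$ is odd. Write it as $2e+1$.

**Suppose that $e\ge\varepsilon$.** Put $Q=\bigoplus_{p\in\Sigma}J_{a_p+1}(p)$, and let $v_p$ span $\ker Q(p)$. With $w=(x+y)^{e+1}$ and constants $\beta_p$ to be chosen, put
$$\xi=\sum_{p\in\Sigma}\beta_p\,w\,v_p/\ell_p,\qquad c=Q\xi,\qquad\phi=F+\xi^*Q\xi.$$
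The entries of $c$ are forms of degree $e+1$. For the matrix $\Phi$ of Lemma 1, the Schur complement formulas give $\det\Phi=F\det Q$ and
$$\Phi^{-1}=\begin{pmatrix}F^{-1}&-F^{-1}\xi^*\\-F^{-1}\xi&Z\end{pmatrix},\qquad Z=Q^{-1}+F^{-1}\xi\xi^*.$$

Let $p\in\Sigma$. The matrix $Q^{-1}$ has a pole of order $a_p+1$ at $p$. Its leading coefficient is a nonzero multiple of $v_pv_p^T$, since it is annihilated by $Q(p)$ on both sides. The coefficient of the same order in $F^{-1}\xi\xi^*$ is $\beta_p^2$ times a fixed nonzero multiple of $v_pv_p^T$. Choose $\beta_p$ so that the two cancel. Then $\Phi^{-1}$ has a pole of order at most $a_p$ at $p$.

We check that $\phi$ is a polynomial. If $p\in\Sigma$ and $a_p\ge1$, then $F$ has no pole at $p$, and $v_p^*Qv_p=0$ by the proof of Lemma 2. If $a_p=0$, then $p=p_1$ and we may take the block to be $\langle x\rangle$. The corresponding diagonal entry of $Z$ is $\phi/(xF)$. It has no pole at $p$, and $xF$ is a unit there, so $\phi$ has no pole either.

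Lemma 1 now gives a regular pencil $P\to Q\oplus K_e$. Near a point $p\notin\Sigma$, we have $\Phi\cong\langle F\rangle\oplus Q$. So $P$ has one block of size $a_p$ there.

At $p\in\Sigma$, the matrix $\Phi(p)$ has corank at most two. Its exponents add up to $2a_p$, and none exceeds $a_p$. So $P$ has two blocks of size $a_p$ there.

By the canonical form, $M\cong P\oplus M^\circ$ for some $M^\circ$. Hence
$$M\to M'=M^\circ\oplus Q\oplus K_e.$$
The exponents of $M'$ at $p$ are $a_1(M,p),\dots,a_{n-1}(M,p)$, with the last raised by one if $p\in\Sigma$. Condition (i) holds because $e\ge\varepsilon$. Condition (ii) is immediate if $h\ge2$, and follows from Lemma 5(b) if $h=1$.

**Suppose that $e<\varepsilon$.** By (9),
$$2\varepsilon+1\le m=2e+1+|\Sigma|\le2\varepsilon+1.$$
So $|\Sigma|=2$, and equality holds throughout (8) and (9).

If $h=1$, equality in (8) gives $\alpha_{n-1}(N,p)=\alpha_{n-1}(M,p)$, contrary to Lemma 5(b). Hence $h\ge2$. The equalities also show that $a_{n-1}(M,p)=a_p$ for every $p$, and that all minimal indices of $N$ equal $\varepsilon$.

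Thus $M\cong\operatorname{hyp}\big(\bigoplus_pR_{a_p}(p)\big)\oplus M^\circ$ for some $M^\circ$. By (P3),
$$M\to M'=M^\circ\oplus K_\varepsilon\oplus K_\varepsilon.$$
The exponents of $M'$ are the first $n-2$ exponents of $M$, so $M'\succeq N$.

#### Type H

**Choice of signs.** Choose real numbers $t_1<\dots<t_l$, with $l\ge1$, that include all real eigenvalues of $M$ and $N$. They cut $\mathbb R$ into open intervals $U_0,\dots,U_l$.

On $U_i$, the difference $i_\gamma(M(t))-i_\gamma(N(t))$ is a nonnegative constant. Call the sign $\gamma$ *allowed on $U_i$* if this constant is positive. Since $\infty$ is not an eigenvalue, $\gamma$ is allowed on $U_l$ exactly when $-\gamma$ is allowed on $U_0$.

A *path* is a sequence $(\sigma_0,\dots,\sigma_l)$ with $\sigma_i$ allowed on $U_i$. Its weight is
$$W=\sum_{i=1}^l\kappa_{t_i}(\sigma_{i-1},\sigma_i)+\sum_{p\notin\mathbb R}a_p.$$
The last sum is even. So $W$ is odd exactly when $\sigma_0\ne\sigma_l$.

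The lists given by Lemma 7(a) at consecutive points use the same multiset of signs on their common interval. They can therefore be joined into $h$ paths. By Lemma 7(a) and (8), these paths have total weight at least $\sum_p(|M|_p-|N|_p)$. By (9), one of them has $W\ge2\varepsilon+1$.

If this $W$ is even, then $W\ge2\varepsilon+2$ and $\sigma_0=\sigma_l$. Replace $\sigma_0$ by $-\sigma_l$, which is allowed on $U_0$. This lowers $W$ by at most one. In either case, we have a path of weight $2e+1$ with $e\ge\varepsilon$.

**The degeneration.** At $t_i$, let $u_i$, $\Omega_i$ and $X_i'$ be given by Lemma 7(b) for the pair $(\sigma_{i-1},\sigma_i)$. Fix a test point in each interval. For $\omega\in\Omega_i$, take any point $q_{i,\omega}$ strictly between $t_i$ and the adjacent test point on side $\omega$. Put
$$F=\sigma_l\prod_p(t-p)^{a_p}\Big/\prod_i\prod_{\omega\in\Omega_i}(t-q_{i,\omega}).$$
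This real rational function has degree $2e+1$. Following its sign from right to left shows that:

- $F$ has sign $\sigma_i$ at the test point of $U_i$;
- the leading term of $F$ at $t_i$ is a positive multiple of $u_i$.

The pencil $P$ of Lemma 3 therefore has the signed block corresponding to $u_i$ at $t_i$. At each nonreal point it has a block of size $a_p$. Hence $M\cong P\oplus M^\circ$ for some $M^\circ$, and
$$M\to M^\circ\oplus Q\oplus K_e.$$
By the local congruence in Lemma 3, the signature $i_+-i_-$ of this pencil at the test point of $U_i$ is that of $M$ minus $\sigma_i$.

Now let the points $q=q_{i,\omega}$ tend to $t_i$, one after another, in the order used in Lemma 7(b). Let $\gamma$ be the sign of the path on the interval containing $q$. The residue of $F$ at $q$ has sign $\gamma\omega$. So the block of $Q$ at $q$ is congruent to $-\gamma\omega J_1(q)$.

The monomial $z=\eta'\tau^b$ chosen in Lemma 7(b) satisfies $\eta'\omega^b=\gamma$. Lemma 4, with $\eta=-\omega\eta'$, therefore merges
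$$\eta'J_b(t_i)\oplus(-\gamma\omega)J_1(q)\qquad\text{into}\qquad(-\omega\eta')J_{b+1}(t_i).$$
This realizes the replacement $z\mapsto-\omega\tau z$. The limits stay in the orbit closure of $M$. They do not change the signatures at the test points, where the families of Lemma 4 are invertible. Call the final pencil $M'$.

**Verification.** The pencil $M'$ has rank $n-1$ and the single minimal index $e\ge\varepsilon$, so (i) holds. At nonreal points its exponents are the first $n-1$ exponents of $M$, so (ii) holds there.

The multisets $X(M',t_i)$ and $X_i'$ have the same size and the same members of positive order. By the signature calculation and Lemma 7(b), their values at $\tau=1$ have the same sum. Hence they are equal, and Lemma 7(b) gives (iv) at $t_i$.

At every other real point $p$, including $\infty$, the multisets $X(M',p)$ and $X(N,p)$ consist of constants $\pm1$. The first contains the second, because the signs of the path are allowed. Thus (iv) holds at all real points, and it implies (ii) there.

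Therefore $M'\succeq N$. This completes the induction and proves the theorem. ∎

**Remark.** Condition (iv) is a finite test. By (5), it suffices to take $k\le1+a$, where $a$ is the largest exponent of $M$ at $p$. For $k=1$, the inertias are constant between consecutive real eigenvalues of the two pencils.

## 6. Bundles of symmetric pencils

Let $M$ be of type S, and let $\psi$ be a map from its set of eigenvalues to $\mathbb P^1$. Let $M^\psi$ be a symmetric pencil with the same minimal indices as $M$ and with
$$a_i(M^\psi,q)=\sum_{\psi(p)=q}a_i(M,p).$$
The *bundle* of $M$ is the union of the orbits of the $M^\psi$ with $\psi$ injective. The following is the symmetric analogue of a result of De Terán and Dopico [DTD] for unstructured pencils.

**Proposition.** *A symmetric pencil $N$ lies in the closure of the bundle of $M$ if and only if $M^\psi\succeq N$ for some map $\psi$.*

*Proof.* Suppose that $M^\psi\succeq N$, and choose coordinates in which $\psi$ has finite values. In the residue formula of Lemma 4, replace the denominator by any monic polynomial $f$. This gives a pencil that depends continuously on $f$ and has one Jordan block at each root, of size its multiplicity.

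Apply this to the polynomials $\prod_p(\zeta-\psi(p))^{a_i(M,p)}$, and approximate $\psi$ by injective maps. It follows that $M^\psi$ lies in the closure of the bundle. By the theorem, so does $N$.

Conversely, let $N$ be a limit of pencils $M_\nu\cong M^{\psi_\nu}$. Passing to a subsequence, assume that $\psi_\nu$ converges to a map $\psi$. The rank inequality and (i) follow from semicontinuity of $\mu_k$.

The greatest common divisor of the $j\times j$ minors of a pencil has order $\alpha_j$ at each point. Suitably scaled, these divisors for $M_\nu$ converge to the divisor for $M^\psi$. Divisibility passes to the limit, which gives (ii).

Finally, suppose that $r(N)=r(M)=r$. By §2.2, each principal $r\times r$ minor of $M_\nu$ is $D_{M_\nu}$ times a square. Hence each such minor of $N$ is $D_{M^\psi}$ times a square. This gives (iii). ∎
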